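# Order parameter and phase boundary of the two- and three-bath spin-boson models near the ohmic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin 1/2 coupled symmetrically to $N=2$ or $3$ baths with spectrum $\propto\omega^s$ localizes at strong coupling $\alpha$. Numerical work indicates that the threshold diverges as $s\to1$. We determine the order parameter $m$ in this limit rigorously. At fixed $(1-s)\alpha$ it obeys $m^2\to(1-\alpha_0/\alpha)_+$, with $\alpha_0=2(N-1)/[\pi^2(1-s)]$. We also obtain the limiting equation of state and, for two baths, the critical transverse field $2\sqrt{\alpha(\alpha-\alpha_0)}$. The proof works directly with the Hamiltonian and requires neither large spin nor a classical representation. Below the threshold it shows that $m$ tends to zero, but not that $m$ vanishes identically.

---

A spin whose components couple to independent bosonic baths is the simplest system with competing channels of dissipation. We study

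$$
H=H_b+\sum_{i=1}^N\sigma_i\Phi_i-\frac{h_z}{2}\sigma_z-E_0, \tag{1}
$$

where $H_b=\sum_i\int_0^1\omega\, b_i^\dagger b_i\,d\omega$, $\Phi_i=\int_0^1 v\,(b_i+b_i^\dagger)\,d\omega$ and $v(\omega)^2=\alpha\omega^s/2$. In the convention of Ref. [1], each bath has spectral density $2\pi\alpha\omega^s$ and cutoff $1$. The case $N=2$ is the XY-symmetric two-bath model. The case $N=3$ is the SU(2)-symmetric model, for which we set $h_z=0$. The constant $E_0$ makes $\inf\operatorname{spec}H=0$. The response to an in-plane field and the order parameter are

$$
m(h)=-\frac1h\inf\operatorname{spec}(H-h\sigma_x),\qquad m=m(0)=\lim_{h\downarrow0}m(h). \tag{2}
$$

The function $m(h)$ is nondecreasing, and the spin is localized if $m>0$.

Guo, Weichselbaum, von Delft and Vojta [1] found numerically that the critical phase of the two-bath model gives way to a localized one at a coupling $\alpha_c(s)$. Their data suggested that $\alpha_c\to\infty$ as $s\to1$. They sketched the boundary in a transverse field and left three baths for later study. Subsequent matrix-product [2] and Monte Carlo [3,4] calculations refined this diagram for both $N$. References [3,4] also revealed an approximate duality between the weak- and strong-coupling fixed points, which points to $\alpha_c\propto1/(1-s)$.

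Analytic treatments of strong coupling rest on the one-loop renormalization of the classical long-range chain [5] and on its extension to large spin [6,7]. For spin 1/2 the path integral has a sign problem [1], and the effect of the Berry phase on exponentially long time scales has not been controlled. The proofs of a transition that we know of concern one bath, where an Ising representation exists [8].

In this Letter we solve the near-ohmic, strong-coupling limit for spin 1/2. Write $\epsilon=1-s\ge0$.

**Theorem.** *Let $\alpha\to\infty$ with $\epsilon\alpha\to a\in[0,\infty)$ and $h_z/2\alpha\to\zeta\in\mathbb R$. Put $\mu^2=(1-\zeta^2)_+$ and*

$$
V(t)=\frac2{\pi^2}\int_0^te^{-at'}dt',\qquad \rho(t)=\big[\mu^2-(N-1)V(t)\big]_+^{1/2}. \tag{3}
$$

*If $-\alpha^{-1}\ln h\to t\in(0,\infty]$, then $m(h)\to\rho(t)$. In particular,*

$$
m^2\longrightarrow\Big[1-\zeta^2-\frac{2(N-1)}{\pi^2a}\Big]_+ . \tag{4}
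$$

*If instead $\epsilon\to0$ and $\epsilon\alpha\to\infty$, then $\liminf m\ge\mu$.*

The coefficient in Eq. (4) is the one obtained by extrapolating the one-loop results [5–7] to spin 1/2. What is new is the proof for the Hamiltonian (1), including the transverse field. The complete proof is in the Supplementary Information.

*Bath coordinates.—* Let $G(\omega)=\alpha\omega^{-\epsilon}$. We use the canonical variables

$$
y_i(\omega)=-\frac{\omega}{2v}(b_i+b_i^\dagger),\qquad p_i(\omega)=\frac{iv}{\omega}(b_i-b_i^\dagger).
$$

With a dot denoting $i[H,\cdot\,]$, they satisfy

$$
\dot y=\omega^2p/G,\qquad \dot p=G(\sigma-y). \tag{5}
$$

Each oscillator thus follows the spin, averaged over its own period. Define

$$
\Gamma_\omega=\int_0^\omega G=\frac{G(\omega)\omega}{s},\qquad Y_\omega=\frac1{\Gamma_\omega}\int_0^\omega Gy,\qquad O_\omega=\Gamma_\omega(\sigma-Y_\omega). \tag{6}
$$

The vector $Y_\omega$ is the moment seen at frequency $\omega$. All the $Y_\omega$ commute, so every state gives them a joint probability law, regardless of the sign problem. We follow them along $\omega(t)=e^{-\alpha t}$.

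*Length of the moment.—* In low-energy states, $Y_{\omega(t)}$ converges along subsequences to a reverse martingale $M_t$ with $|M_0|=\mu$. An infrared bound, of the kind introduced in Ref. [9], limits its covariance to $dV$ in each direction. Summing over directions would give a lower bound on $m^2$ with $N$ in place of $N-1$. However, a martingale that must arrive exactly on a sphere gains nothing from radial fluctuations. This is the idea behind the stochastic representation of mean curvature flow [10], and it yields $|M_t|\ge\rho(t)$.

*Berry phase.—* The reverse inequality requires the transverse fluctuations to saturate the infrared bound. In the spirit of Ref. [11], we rotate the spin together with the fast modes. Saturation can fail only through slow fluctuations of the angular momentum of these modes, that is, through an emergent large spin. We show that this angular momentum can in turn be generated only by a failure of saturation. The two estimates form a closed inequality, which forces both effects to vanish in the limit.

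*Phase diagram.—* The boundary of the region in which the limit (4) is positive is

$$
\alpha_0=\frac{2(N-1)}{\pi^2(1-s)}\quad(h_z=0),\qquad h_z^{c}=2\sqrt{\alpha(\alpha-\alpha_0)}\quad(N=2). \tag{7}
$$

For every $\delta>0$ and all $s<1$ close enough to $1$, the zero-field model is localized whenever $\alpha\ge(1+\delta)\alpha_0$. The second formula in (7) gives the surface sketched in Ref. [1], to leading order near $s=1$.

At $h_z=0$ the equation of state is

$$
m(h)^2\simeq\Big[1-\frac{\alpha_0}{\alpha}\big(1-h^{1-s}\big)\Big]_+ . \tag{8}
$$

At $\alpha=\alpha_0$ it gives $m(h)\simeq h^{(1-s)/2}$. For $\alpha<\alpha_0$, the moment is lost at the field $(1-\alpha/\alpha_0)^{1/(1-s)}$, to logarithmic accuracy. For ohmic baths this field is $\exp[-\pi^2\alpha/(2N-2)]$. These are properties of the limit, and we make no claim about critical exponents at fixed $s$.

The weak-coupling fixed point lies at $\alpha\simeq(1-s)/(2N-2)$ [4,12]. Its product with $\alpha_0$ is $1/\pi^2$ for both $N$, which supplies a limiting value for the duality of Refs. [3,4].

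*Conclusion.—* The order parameter of both symmetric models is now known in closed form near the ohmic limit. The Berry phase does not affect it at leading order, although it is responsible for the critical phase. For $\alpha<\alpha_0$ we have proved only that $m\to0$. Excluding an asymptotically small nonzero value would require following the flow into the critical fixed point, which we have not done.

---

# Supplementary Information

Let $P_E$ be the spectral projection of $H$ onto $[0,E]$, and put $|\varphi|_H=\|H^{1/2}\varphi\|$. We suppress vector indices in estimates that hold for each component, and write $(A\times B)_{il}=A_iB_l-A_lB_i$.

The operator $H$ is self-adjoint on $D(H_b)$. Since $v$ has bounded support and $v/\sqrt\omega\in L^2$, the spaces $\bigcap_kD(H^k)$ and $\bigcap_kD(H_b^k)$ coincide. Commutators are computed on this domain, which contains every $\operatorname{Ran}P_E$. We never assume that a ground state exists.

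## I. Basic estimates

In this section $\alpha\ge1$, $1/2\le s\le1$ and $G=G(\omega)$. The symbol $\lesssim$ hides absolute constants.

### A. Size of the coordinates

Separate the modes below $\omega$ by writing $H=H^>+H_b^<+\sigma\cdot\Phi^<$. Putting these modes in their vacuum shows that $H^>\ge0$. Completing a square then gives $H_b^<\le2H+2N\Gamma_\omega$. The field $\Phi^<=-\Gamma_\omega Y_\omega$ obeys the standard bound

$$
|\Phi^<|^2\le2\Gamma_\omega H_b^<+2N\int_0^\omega v^2. \tag{S1}
$$

Let $\mathcal N$ count the bosons in $[\omega,2\omega]$. For $E\le\omega$ it follows that

$$
\|Y_\omega P_E\|\lesssim1,\qquad\|\mathcal N^{1/2}P_E\|^2\lesssim G. \tag{S2}
$$

Put $z=h_z/2\Gamma_1$ and $\mathcal U(r)=r^2/2-\sqrt{r^2+z^2}$. At $\omega=1$, Eq. (S1) gives $H+E_0\ge\Gamma_1\,\mathcal U(|Y_1|)-1$. A coherent state with constant $y$ gives $E_0\le\Gamma_1\min\mathcal U$. On $r\ge0$ the function $\mathcal U$ grows quadratically and has a unique minimum at $(1-z^2)_+^{1/2}$. In either limit of the theorem, therefore,

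$$
\|(|Y_1|-\mu)P_1\|\to0. \tag{S3}
$$

### B. Form bounds

For a real weight $u(\omega)$, put $Y[u]=\int uy$, $c[u]=\int u^2/G$ and $\kappa[u]=\int u^2\omega^2/G$. Translating $y$ by $\lambda u/G$, or $p$ by $\lambda u$, preserves the positivity of $H$. Thus $H+\lambda B+\lambda^2c_B/2\ge0$ for all real $\lambda$, where

$$
(B,c_B)=\big(Y[u]-\sigma\textstyle\int u,\ c[u]\big)\quad\text{or}\quad\big(\dot Y[u],\ \kappa[u]\big).
$$

Weights that extend to $\omega=0$ are treated by truncation. Optimizing over $\lambda$ gives, for any $X>0$,

$$
|\langle\varphi,B\varphi'\rangle|\lesssim c_B^{1/2}\big(|\varphi|_H\|\varphi'\|+\|\varphi\|\,|\varphi'|_H\big), \tag{S4}
$$

$$
\|(H+X)^{-1/2}B\varphi\|^2\lesssim c_B\big(\|\varphi\|^2+|\varphi|_H^2/X\big). \tag{S5}
$$

For a real function $F$ of $Y[u]$, the double commutator gives

$$
|F\varphi|_H^2=\tfrac12\kappa[u]\,\langle\varphi,|\nabla F|^2\varphi\rangle+\operatorname{Re}\langle F\varphi,FH\varphi\rangle. \tag{S6}
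$$

For $Y_\omega$ we have $c=1/\Gamma_\omega$ and $\kappa\lesssim\omega/G$. Hence $c_B=\Gamma_\omega$ for $B=O_\omega$. Also $|Y_\omega\varphi|_H^2\lesssim\omega/G+E$ for unit $\varphi\in\operatorname{Ran}P_E$ with $E\le\omega$.

### C. Three consequences

*1. Filters.* Suppose that $0\le f\le1$, $f(x)^2\lesssim\omega/x$ and $[1-f(x)]^2\lesssim x/\omega$. Write $Y_\omega-f\sigma=(1-f)Y_\omega+f(Y_\omega-\sigma)$ with $f=f(H)$, and apply (S6) and (S5) to the two terms. For $E\le\omega$ this gives

$$
\|(Y_\omega-f(H)\sigma)P_E\|^2\lesssim1/G+E/\omega. \tag{S7}
$$

*2. Moments.* Let $E\le\omega'<\omega$, and let $U$ be a component of $Y_\omega-Y_{\omega'}$. Then

$$
\|UP_E\|^2+\|U^2P_E\|\lesssim W:=\frac1G+\int_{\omega'}^\omega\frac{d\nu}{G(\nu)\nu}. \tag{S8}
$$

To prove this, set $\omega_k=\max(2^{-k}\omega,\omega')$ and $U_k=Y_{\omega_k}-Y_{\omega'}$, stopping when $\omega_k=\omega'$. Let $A_1=\max_k\|U_kP_E\|$ and $A_2=\max_k\|U_k^2P_E\|$. Put $\kappa_k=\omega_k/G(\omega_k)$ and $c_k=1/\Gamma_{\omega_k}$. For unit $\psi\in\operatorname{Ran}P_E$, Eq. (S6) gives

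$$
|U_k\psi|_H\lesssim\sqrt{\kappa_k}+\sqrt E\,A_1,\qquad|U_k^2\psi|_H\lesssim\sqrt{\kappa_k}\,A_1+\sqrt E\,A_2.
$$

The weight of $B=U_k-U_{k+1}$ integrates to zero, so (S4) holds for $B$ with $c_B\lesssim c_k$. Apply it to the expectations of

$$
U_k^2-U_{k+1}^2=B(U_k+U_{k+1}),\qquad U_k^4-U_{k+1}^4=(U_k^2+U_{k+1}^2)B(U_k+U_{k+1}).
$$

Now sum over $k$, using $\sum\sqrt{c_k\kappa_k}\lesssim W$ and $\sum\sqrt{c_kE}\lesssim\sqrt W$. The result is

$$
A_1^2\lesssim W+\sqrt WA_1,\qquad A_2^2\lesssim W(A_1^2+A_2)+\sqrt WA_1A_2,
$$

which implies (S8).

*3. Slow coordinates.* Let $F$ be smooth and constant outside a compact set. For $\nu\ge\omega$ and $z\in\{-\nu,\pm i\nu\}$,

$$
\nu\,\|[F(Y_\omega),(H-z)^{-1}]\|\le C_F\sqrt{\omega/\nu}. \tag{S9}
$$

Indeed, conjugation by $e^{ik\cdot Y_\omega}$ adds $k\cdot\dot Y_\omega+\kappa|k|^2/2$ to $H$. The resolvent identity and (S4) prove (S9) for this exponential, with a constant polynomial in $|k|$. Fourier integration gives the general case. Taking $z=-\nu$ shows also that

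$$
\|(1-P_\nu)F(Y_\omega)P_E\|\le C_F\big(E/\nu+\sqrt{\omega/\nu}\big).
$$

## II. The infrared bound and its defect

From now on we take the limit of the theorem with $a<\infty$. A bounded family of vectors is *$T$-soft* if it lies in $\operatorname{Ran}P_{\omega(T)}$. A quantity is *negligible* if it is $O(e^{-c\alpha})$ for some $c>0$.

We shall use auxiliary parameters $L\ge2$ and $\eta>0$, held fixed while $\alpha\to\infty$. Negligible and $o(1)$ terms may depend on them, but the constants in $\lesssim$ do not. On bounded ranges of $t$ we have $G\asymp\alpha$.

Let $\varphi$ be $T$-soft, and let $\nu\ge\omega(T')$ with $T'<T$. For the band $\mathcal B=[\nu/L,L\nu]\subset(0,1)$, define

$$
A=\int_{\mathcal B}\frac{G\nu^2\,d\omega}{\omega^2+\nu^2},\qquad Z=\int_{\mathcal B}\frac{Gy\,d\omega}{\omega^2+\nu^2},\qquad\Pi=\int_{\mathcal B}p\,d\omega,
$$

$$
g_\nu=\frac{\nu^2}{H^2+\nu^2},\qquad q_\nu=\frac{\nu H}{H^2+\nu^2}.
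$$

Equation (5) gives the exact identity $A\sigma=[H,[H,Z]]+\nu^2Z+i[H,\Pi]$. Apply it to $\varphi$ and multiply by $g_\nu/\nu$. Terms in which $H$ acts directly on $\varphi$ are negligible by (S2). Hence, up to a negligible vector,

$$
(A/\nu)\,g_\nu\sigma\varphi=\nu Z\varphi+iq_\nu\Pi\varphi. \tag{S10}
$$

Multiplying instead by $q_\nu/\nu$ gives $(A/\nu)q_\nu\sigma\varphi=HZ\varphi+i(1-g_\nu)\Pi\varphi$, to the same accuracy. Pair this with $\sigma\varphi$. Since $\sigma$ commutes with $\Pi$ and with the anti-Hermitian operator $[H,Z]$, the real part is

$$
(A/\nu)\|q_\nu^{1/2}\sigma\varphi\|^2=\operatorname{Im}\langle g_\nu\sigma\varphi,\Pi\varphi\rangle.
$$

Insert (S10) and use $[Z_i,\Pi_i]=iA/\nu^2$. Up to a negligible error,

$$
\frac{2A}\nu\|q_\nu^{1/2}\sigma_i\varphi\|^2+\frac{2\nu}A\|q_\nu^{1/2}\Pi_i\varphi\|^2=\|\varphi\|^2. \tag{S11}
$$

The same derivation applies if $\nu$ is replaced by another frequency in $\mathcal B$ while the band is kept fixed.

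Define the spectral weight and its defect by

$$
w_i(\nu)=\pi G(\nu)\|q_\nu^{1/2}\sigma_i\varphi\|^2,\qquad d_i(\nu)=\|\varphi\|^2-w_i(\nu).
$$

We have $A=\frac\pi2G\nu\,[1+O(1/L)+o(1)]$, and $L$ is arbitrary. So (S11) gives the infrared bound $d_i\ge-o(1)$, as well as

$$
\frac4{\pi G}\|q_\nu^{1/2}\Pi_i\varphi\|^2=d_i+O(\|\varphi\|^2/L)+o(1). \tag{S12}
$$

The $o(1)$ terms are uniform in $\nu$ and $\varphi$.

Now use (S7) with $f_\omega(x)^2=(2/\pi)\arctan(\omega/x)$. These filters satisfy

$$
(f_\omega-f_{\omega'})^2\le f_\omega^2-f_{\omega'}^2=\frac2\pi\int_{\omega'}^\omega q_\nu\frac{d\nu}\nu .
$$

Write $dV=2\,d\nu/(\pi^2G\nu)$, which converges to the measure $dV(t)$ of Eq. (3). For $\omega=\omega(t)$ and $\omega'=\omega(t')$ with $0<t<t'<T$, we obtain

$$
\begin{aligned}
\|Y_{\omega,i}\varphi\|^2-\|Y_{\omega',i}\varphi\|^2&=\int_{\omega'}^\omega w_i\,dV+o(1),\\
\|(Y_{\omega,i}-Y_{\omega',i})\varphi\|^2&\le\int_{\omega'}^\omega w_i\,dV+o(1).
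\end{aligned} \tag{S13}
$$

## III. Scaling limit and lower bound

Fix a $T_0$-soft family of unit vectors $\psi$. By (S3) and (S8), the variables $|Y_{\omega(t)}|^2$ with $t<T_0$ are uniformly integrable in this state, as in any such family. Pass to a subsequence along which the joint laws of the $Y_{\omega(t)}$ converge at rational $t$. The limit satisfies $|M_0|=\mu$ and $\mathbb E|M_t-M_{t'}|^4\lesssim|t-t'|^2$. By (S8) the convergence extends to all $t<T_0$.

Let $t<t'<t''<T_0$, and let $F$ be smooth with compact support. By (S9), the vector $F(Y_{\omega(t'')})\psi$ differs negligibly from a $\frac12(t'+t'')$-soft vector. In that vector, $Y_{\omega(t)}-Y_{\omega(t')}$ has negligible mean by (S4). Its second moment is bounded by (S13) and the infrared bound. Taking the limit and then letting $t''\downarrow t'$ gives

$$
\mathbb E[M_t\mid M_{t'}]=M_{t'},\qquad\Sigma:=\operatorname{Cov}(M_t\mid M_{t'})\le\Delta V\,\mathbb 1, \tag{S14}
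$$

where $\Delta V=V(t')-V(t)$. Jensen's inequality now shows that $|M_t|\le\mu$.

Fix $T<T_0$ with $\rho(T)>0$. On $[0,T]$ consider the $C^3$ function $f(y,t)=(\rho(t)^2-|y|^2)_+^4$. Put $y=M_{t'}$ and $z=\rho(t')^2-|y|^2$, and let $\Sigma_\parallel$ be the diagonal entry of $\Sigma$ along $y$ (along any axis if $y=0$). Taylor's formula and the fourth-moment bound give

$$
\mathbb Ef(M_t,t)-\mathbb Ef(M_{t'},t')=\mathbb E\Big[4z_+^3\big((N-1)\Delta V-\operatorname{tr}\Sigma\big)+24z_+^2|y|^2\Sigma_\parallel\Big]+O(|t-t'|^{3/2}).
$$

Since $\operatorname{tr}\Sigma\le(N-1)\Delta V+\Sigma_\parallel$, the bracket is at least $4z_+^2\Sigma_\parallel(6|y|^2-z_+)$. This is negative only when $z>6\rho(t')^2/7$, so it is at least $-C\,\Delta V\,z_+^4$.

We have $f(M_0,0)=0$. Iterating over steps of length $\eta$ therefore gives $\mathbb Ef(M_T,T)\lesssim\sqrt\eta$. Letting $\eta\to0$, we conclude that

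$$
|M_t|\ge\rho(t)\quad\text{almost surely, for each }t<T_0. \tag{S15}
$$

## IV. Angular momentum of the fast modes

For a frequency interval $I$, put

$$
\ell_I^{il}=\int_I(y\times p)_{il}=-i\int_I(b_i^\dagger b_l-b_l^\dagger b_i).
$$

For $I\subset[\omega,2\omega]$, $X\le\omega$ and $G=G(\omega)$, we claim that

$$
\|P_X\ell_IP_{\omega/G}\|\lesssim1+\sqrt{GX/\omega}. \tag{S16}
$$

The proof uses the pull-through formula

$$
b(\omega')\varphi=(H+\omega')^{-1}\big[b(\omega')H\varphi-v\sigma\varphi\big]. \tag{S17}
$$

On $I$, set $\tilde b(\omega')=b(\omega')+vY_\omega/\omega'$. Since $Y_\omega$ commutes with the modes in $I$, we have $\ell_I=\tilde\ell_I+Y_\omega\times\int_Ip$, where $\tilde\ell_I$ is built from $\tilde b$. For unit $\varphi\in\operatorname{Ran}P_X$, Eqs. (S17), (S2) and (S7), with $f(x)=\omega'/(x+\omega')$, give

$$
\int_I\|\tilde b\varphi\|^2\lesssim1+GX/\omega .
$$

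Cauchy–Schwarz then bounds $\tilde\ell_I$ as required. For the other term, $\int_Ip$ has the form $\dot Y[u]$ with $\kappa[u]\lesssim G/\omega$. Equations (S4) and (S6) complete the proof of (S16).

The spin and the modes above $\omega$ are rotated together by

$$
K_\omega^{il}=-\tfrac i4[\sigma_i,\sigma_l]+\ell^{il}_{[\omega,1]},\qquad\dot K_\omega=-Y_\omega\times O_\omega. \tag{S18}
$$

The second equality follows from rotation invariance and (5). Let $X\ge\omega/G$ and $E\le\omega/2G$. Insert (S18) into $HKP_E=-i\dot KP_E+KHP_E$. Apply (S5) to the first term, and absorb the second using $E\le X/2$. This gives

$$
\|(1-P_X)K_\omega P_E\|^2\lesssim\Gamma_\omega/X. \tag{S19}
$$

Take $X=\omega$ and add (S16) over dyadic bands. We find that $\|K_\omega P_E\|\lesssim\alpha$ for $\omega=\omega(t)$ with $t$ bounded.

## V. Upper bound

### A. Fixing the direction

Fix $T<T_0$ with $\rho(T)>0$. Let $\eta=T/n$ be small, and put $t_j=j\eta$ and $I_j=[\omega(t_j),\omega(t_{j-1})]$.

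By Sec. III, $M_t$ lies in the shell $\rho(T+\eta)\le|y|\le1$ for $t\le T+\eta$. Choose finitely many smooth functions with $\sum_kF_k^2=1$, such that $F_0$ vanishes near the shell. Each other $F_k$ is supported within distance $\sqrt\eta$ of a point $r_ke_k$ of the shell, where $|e_k|=1$. For the window $I_j$ with $j\ge3$, define

$$
\varphi_k=P_{\omega(t_j+\eta/4)}\,F_k\big(Y_{\omega(t_j+\eta/2)}\big)\,\psi .
$$

By (S9), the projection changes the vector only negligibly. Moreover $\|\varphi_0\|\to0$, so $\varphi_0$ contributes nothing to the limits below. For $k\ge1$, Eqs. (S14) and (S8) give

$$
\|(Y_\omega-r_ke_k)\varphi_k\|^2\lesssim\eta\|\varphi_k\|^2+o(1), \tag{S20}
$$

uniformly for $\omega(t_j+\eta/8)\le\omega\le\omega(t_{j-2})$.

For each $\varphi_k$ we use axes whose first direction is $e_k$. Passing to a further subsequence, define the total transverse defect and the total longitudinal weight,

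$$
D_j^\perp=\lim\sum_k\int_{I_j}\sum_{i\ge2}d_i\,dV,\qquad D_j^\parallel=\lim\sum_k\int_{I_j}w_1\,dV.
$$

Both are nonnegative. Sums over $j$ of these quantities start at $j=3$.

The sum $\sum_iw_i$ does not depend on the axes. By (S9) it is additive over $k$, up to a negligible error. Thus (S13) gives

$$
\mathbb E|M_{t_2}|^2-\mathbb E|M_{t_J}|^2=(N-1)[V(t_J)-V(t_2)]-\sum_{j\le J}(D_j^\perp-D_j^\parallel).
$$

Together with (S15) and $|M_{t_2}|\le\mu$, this implies

$$
\sum_{j\le J}D_j^\parallel\le\sum_{j\le J}D_j^\perp+C\eta,\qquad\mathbb E|M_T|^2\le\rho(T)^2+C\eta+\sum_{j\le n}D_j^\perp. \tag{S21}
$$

We measure the slow part of the angular momentum of a window by

$$
\theta_j=P_{\omega(t_j+\eta/2)}\,\ell_{I_j}\psi,\qquad\lambda_j=\lim\frac1\alpha\sum_{i<l}\|\theta_j^{il}\|.
$$

Each window contains $O(\eta\alpha)$ dyadic bands, so $\lambda_j\lesssim\eta$ by (S16).

### B. A defect requires slow angular momentum

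Fix $\varphi=\varphi_k$ with $k\ge1$, a frequency $\nu\in I_j$, and an index $i\ge2$. Put $K=K^{1i}_{L\nu}$. Since $O_{L\nu}=\dot\Pi+O_{\nu/L}$, Eq. (S18) reads

$$
r_k\dot\Pi_i+\dot K=-\Xi,\qquad\Xi=r_kO_{\nu/L,i}+\big[(Y_{L\nu}-r_ke_k)\times O_{L\nu}\big]_{1i}.
$$

By (S5), (S6) and (S20),

$$
\|(H+\nu/L)^{-1/2}\Xi\varphi\|^2\lesssim G\nu\big[(L^{-1}+L\eta)\|\varphi\|^2+o(1)\big].
$$

We use this at energies $x>\nu/L$, where $q_\nu(x)/x^2\le2/[\nu(x+\nu/L)]$. There it bounds $q_\nu^{1/2}(r_k\Pi_i+K)\varphi$.

At energies $x\le\nu/L$ we have $q_\nu\le2q_{\nu/L}/L$. Equation (S11) at frequency $\nu/L$ shows that these energies contribute $O(G\|\varphi\|^2/L)+o(1)$ to $\|q_\nu^{1/2}\Pi_i\varphi\|^2$.

Since $r_k\ge\rho(T+\eta)$, Eq. (S12) yields

$$
d_i\lesssim(L^{-1}+L\eta)\|\varphi\|^2+G^{-1}\|q_\nu^{1/2}K\varphi\|^2+o(1). \tag{S22}
$$

It remains to integrate the term containing $K$. Put $X=L^{2/3}\nu$ and $\Omega=\omega(t_{j-2})$. We treat energies above $X$ first. Below $X$ we split $K=\ell_{[L\nu,\Omega]}+K_\Omega$ into near and far modes. Note that $G^{-1}dV\lesssim\alpha^{-2}d\nu/\nu$ and $\int q_\nu\,d\nu/\nu\le\pi/2$.

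*1. Energies above $X$.* Here $q_\nu\le\nu/X$. By (S19), the contribution to (S22) is $O(L^{-1/3})\|\varphi\|^2$.

*2. Near modes.* Cut $[L\nu,\Omega]$ at the points $2^{-l}\Omega$, $l=1,2,\dots$. For a complete band $I$ with lower edge $\omega'$, split $\ell_I\varphi$ at the energy $\omega'/G(\omega')$.

The part above this energy survives $P_X$ only if $X>\omega'/G(\omega')$. In that case (S16) bounds it by $C\sqrt{GX/\omega'}\,\|\varphi\|$. These bounds form a geometric series. Together with the one incomplete band, they contribute $O(L^{-1/3})\|\varphi\|^2+o(1)$ to (S22).

The part below this energy is independent of $\nu$ and has norm $\lesssim\|\varphi\|$. There are $O(\eta\alpha)$ bands. By Minkowski's inequality in $L^2(d\nu/\nu)$, these parts contribute $O(\eta^2)\|\varphi\|^2$ to $\int_{I_j}d_i\,dV$.

*3. Far modes.* Drop $P_X$ and sum over all planes, which removes the dependence on the axes. In $q_\nu^{1/2}K_\Omega\varphi_k$ we may replace $\varphi_k$ by $F_k\psi$. To see this, split at the energy $\omega(t_{j-2}+\eta/2)$. Above it, $q_\nu$ is negligible and $K_\Omega$ maps both vectors to vectors of norm $O(\alpha)$. Below it, the projected operator $K_\Omega$ has norm $O(\alpha)$.

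Now $F_k$ commutes with $K_\Omega$, and it commutes with $q_\nu$ up to a negligible operator by (S9). The sum over $k$ is therefore $\|q_\nu^{1/2}K_\Omega\psi\|^2$, summed over planes, up to a negligible error.

Write $K_\Omega$ as the spin term plus $\sum_{j'\le j-2}\ell_{I_{j'}}$. Under $q_\nu^{1/2}$, each $\ell_{I_{j'}}\psi$ may be replaced by $\theta_{j'}$, because $q_\nu$ is negligible at the discarded energies. Apply Minkowski's inequality over all windows $j\le J$ at once. The total contribution of the far modes is $\lesssim(\sum_{j\le J}\lambda_j)^2$.

Collecting these terms and choosing $L=\eta^{-3/4}$, we obtain

$$
\sum_{j\le J}D_j^\perp\lesssim\eta^{1/4}+\Big(\sum_{j\le J}\lambda_j\Big)^2. \tag{S23}
$$

### C. Slow angular momentum requires a defect

Let $j\ge3$, and let $\chi$ be a unit vector in $\operatorname{Ran}P_{\omega(t_j+\eta/2)}$. Form vectors $\chi_k$ from $\chi$ in the same way as the $\varphi_k$ were formed from $\psi$. Since $F_k$ commutes with $\ell_{I_j}$,

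$$
\langle\chi,\ell_{I_j}\psi\rangle=\sum_k\langle\chi_k,\ell_{I_j}\varphi_k\rangle
$$

up to a negligible error.

Discard the modes within a factor $\alpha^3$ of either end of $I_j$. By (S16) this costs $O(\ln\alpha)$. On the remaining modes, apply (S17) to both vectors and insert

$$
(H+\omega)^{-2}=\frac4\pi\int_0^\infty\frac{\omega\,g_\nu\,d\nu}{(\nu^2+\omega^2)^2}.
$$

The frequencies $\nu\notin I_j$ contribute $o(1)$. Integrating over $\omega$ gives

$$
|\langle\chi_k,\ell_{I_j}^{il}\varphi_k\rangle|\lesssim\alpha\int_{I_j}|Q_{il}(\nu)|\frac{d\nu}\nu+o(\alpha),
$$

where

$$
Q_{il}=\langle\sigma_i\chi_k,g_\nu\sigma_l\varphi_k\rangle-\langle\sigma_l\chi_k,g_\nu\sigma_i\varphi_k\rangle.
$$

Suppose first that $i=1$. Apply (S10) to $\sigma_l\varphi_k$ in the first term and to $\sigma_l\chi_k$ in the second. The terms containing $Z_l$ cancel, because $[\sigma_1,Z_l]=0$. Up to a negligible error,

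$$
(A/\nu)Q_{1l}=i\langle\sigma_1\chi_k,q_\nu\Pi_l\varphi_k\rangle+i\langle q_\nu\Pi_l\chi_k,\sigma_1\varphi_k\rangle.
$$

If $i,l\ge2$, which occurs only for $N=3$, apply (S10) to $\varphi_k$ in both terms. The terms containing $Z$ combine into $\nu\,\sigma\times Z$. By (5), $Z\times\sigma$ is the time derivative of $\int_{\mathcal B}(y\times p)/(\omega^2+\nu^2)$. By (S2), its contribution between soft vectors is negligible. Thus

$$
(A/\nu)Q_{il}=i\langle\sigma_i\chi_k,q_\nu\Pi_l\varphi_k\rangle-i\langle\sigma_l\chi_k,q_\nu\Pi_i\varphi_k\rangle.
$$

In both cases we use (S11) for the factor containing $\chi_k$. For the factor containing $\varphi_k$ we use (S12) or the definition of $w_1$. The result is

$$
\alpha|Q_{il}|\lesssim\|\chi_k\|\Big(w_1+\sum_{i'\ge2}(d_{i'})_++\|\varphi_k\|^2/L\Big)^{1/2}+o(1),
$$

where $w_1$ and $d_{i'}$ refer to $\varphi_k$. Cauchy–Schwarz in $\nu$ and $k$, followed by the supremum over $\chi$, gives

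$$
\lambda_j^2\lesssim\eta\,\big(D_j^\perp+D_j^\parallel+\eta/L\big). \tag{S24}
$$

### D. Closing the estimates

Put $D_j=D_j^\perp+D_j^\parallel$ and $\mathcal D_J=\sum_{j\le J}D_j$. Combine (S21), (S23), (S24) and $\lambda_1,\lambda_2\lesssim\eta$. With $C$ independent of $\eta$, and for any $J'<J$,

$$
\mathcal D_J\le C\eta^{1/4}+C\Big(\sum_{j\le J}\sqrt{\eta D_j}\Big)^2\le C\eta^{1/4}+2CT\,\mathcal D_{J'}+2C(t_J-t_{J'})\,\mathcal D_J.
$$

If $t_J-t_{J'}\le1/(4C)$, the last term can be absorbed on the left. A number of such steps independent of $\eta$ covers $[0,T]$, so $\mathcal D_n\lesssim\eta^{1/4}$.

Letting $\eta\to0$ in (S21) gives $\mathbb E|M_T|^2\le\rho(T)^2$. With (S15), this shows that $|M_T|=\rho(T)$ almost surely. The same conclusion holds where $\rho(T)=0$, because $\rho$ is continuous and $\mathbb E|M_t|^2$ is nonincreasing.

The soft family and the subsequence were arbitrary. Therefore

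$$
\big\|\big(|Y_{\omega(T)}|-\rho(T)\big)P_{\omega(T_0)}\big\|\to0\qquad(0\le T<T_0). \tag{S25}
$$

## VI. Proof of the theorem

*1. Upper bound.* Since $m\le m(h)$, it suffices to treat $h>0$. Let $T<T_0<t$. Choose a unit vector whose energy for $H-h\sigma_x$ is within $h^2$ of the infimum. It satisfies $\langle H\rangle\le2h$, so it is within $o(1)$ of a $T_0$-soft unit vector. In the latter, $\langle\sigma_x-Y_{\omega(T),x}\rangle\to0$ by (S4). Hence (S25) gives $\limsup m(h)\le\rho(T)$. Now let $T\uparrow t$.

*2. From the bath to the spin.* Let $\psi\in\operatorname{Ran}P_\omega$ be a unit vector, and let $0<\delta<1$. Choose a smooth partition $\sum_kF_k^2=1$ of $\mathbb R^N$ with supports of diameter $O(\delta)$ and $\sum_k|\nabla F_k|^2\lesssim\delta^{-2}$. On each support there is a unit vector $e_k$ with $e_k\cdot y\ge|y|-C\delta$.

By (S6), the vectors $F_k(Y_\omega)\psi$ have total energy $\lesssim\omega/\delta^2$. Rotation invariance gives $H-h\,e_k\cdot\sigma\ge-h\,m(h)$. Test this inequality on these vectors, sum over $k$, and replace $\sigma$ by $Y_\omega$ using (S4). We obtain

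$$
m(h)\ge\langle\psi,|Y_\omega|\psi\rangle-C\Big(\delta+\frac1{\delta\sqrt{G(\omega)}}+\frac\omega{\delta^2h}\Big). \tag{S26}
$$

*3. Lower bound for finite $t$.* Take $\omega=\omega(t')$ with $t'>t$, and let $\psi$ be $(t'+1)$-soft. Let $\alpha\to\infty$, then $\delta\to0$, then $t'\downarrow t$. Equations (S25) and (S26) give $\liminf m(h)\ge\rho(t)$.

*4. Lower bound for $t=\infty$.* It suffices to bound $m$ from below. If $a=0$, there is nothing to prove. Otherwise, keep $\alpha$ and $\epsilon>0$ fixed, and compare $Y_\omega$ with $Y_{\omega(T)}$ using (S8). In (S26), let $\omega\to0$, so that $G(\omega)\to\infty$. Then let $\delta\to0$ and $h\to0$. The result is

$$
m\ge\inf_\psi\langle\psi,|Y_{\omega(T)}|\psi\rangle-C\Big(\frac1\alpha+\frac{e^{-\epsilon\alpha T}}{\epsilon\alpha}\Big)^{1/2}, \tag{S27}
$$

where the infimum is over $(T+1)$-soft unit vectors. Letting $\alpha\to\infty$ and then $T\to\infty$ gives $\liminf m\ge\rho(\infty)$.

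Equation (S27) uses only Sec. I. With $T=0$ and (S3), it also proves the assertion for $\epsilon\alpha\to\infty$. ∎

The localization statement below Eq. (7) follows by applying the theorem along subsequences on which $\epsilon\alpha$ converges in $(0,\infty]$.

## References

[1] C. Guo, A. Weichselbaum, J. von Delft, and M. Vojta, Phys. Rev. Lett. **108**, 160401 (2012).

[2] B. Bruognolo, A. Weichselbaum, C. Guo, J. von Delft, I. Schneider, and M. Vojta, Phys. Rev. B **90**, 245130 (2014).

[3] M. Weber and M. Vojta, Phys. Rev. Lett. **130**, 186701 (2023).

[4] M. Weber, arXiv:2403.02400.

[5] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976).

[6] A. Nahum, Phys. Rev. B **106**, L081109 (2022).

[7] G. Cuomo, Z. Komargodski, M. Mezei, and A. Raviv-Moshe, arXiv:2202.00040.

[8] H. Spohn, Commun. Math. Phys. **123**, 277 (1989); V. Betz, B. Hinrichs, M. N. Kraft, and S. Polzer, arXiv:2501.19362.

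[9] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[10] H. M. Soner and N. Touzi, Ann. Probab. **31**, 1145 (2003); M. Larsson and J. Ruf, arXiv:2003.13611.

[11] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[12] L. Zhu and Q. Si, Phys. Rev. B **66**, 024426 (2002); G. Zaránd and E. Demler, Phys. Rev. B **66**, 024427 (2002).
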